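\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nobreak\medskip}

\begin{document}

\begin{center}{\large\bf A Bound on the Role of a Noninert Source \\
in the Magnetic Aharonov-Bohm Effect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
Abstract:

The magnetic Aharonov-Bohm effect is examined for a source that reacts to
the passing electron. The source is a quantum system in equilibrium, which
may be nonlinear, dissipative and gapless. It is proved to all orders in
the coupling that its static magnetic susceptibility and its temperature
limit both the correction to the phase shift and the loss of visibility.
For a diamagnetic source in its ground state, the correction is at most
$\alpha v/c$ times a geometrical factor. The constant in the underlying
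inequality is the best possible, and the extreme case is the ideal coil
for which the effect has been claimed to disappear. A corresponding bound
is derived for an electron that is treated quantum mechanically together
with the source.

\sect{1. Introduction}

An electromagnetic potential is usually put into the Schroedinger equation
as a given function. With this description, Aharonov and Bohm (AB) [1]
found that two beams which enclose a magnetic flux acquire a phase
difference proportional to that flux. Tonomura et al.\ [2] observed the
shift with a shielded toroidal magnet. Ballesteros and Weder [3] proved
error bounds for this geometry, again with a given potential.

A real source is a dynamical system, and the field of the electron acts on
it. Comay [4] examined a coil made of a frictionless charged liquid and
found that the change of the liquid's kinetic energy cancels the
interaction term of the Lagrangian. He concluded that the effect requires
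an inert source. Other treatments of a dynamical source recover the usual
shift. They begin with Aharonov and Bohm [5] and with Peshkin, Talmi and
Tassie [6]. Vaidman [7] obtained the shift from the displacement of the
source. Pearle and Rizzi [8] quantized the electron, the solenoid and the
field, and approximated their state by a product. Treatments based on
photon exchange are given in [9].

These works use particular models or approximations. The same is true of
calculations of the visibility, which is determined by the overlap of the
two final states of the source [10]. This overlap is known for Gaussian
flux noise [11] and for materials that respond linearly [12], and
shape-independent limits on the energy lost to such materials are also
known [13]. A recent discussion of the Tonomura experiment [14] leaves the
overlap as a free parameter, pending a dynamical calculation.

The purpose of the present work is to bound the overlap without solving
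the dynamics of the source. The only input is an inequality for its {\em
static} free energy. No linearity, energy gap or expansion in the coupling
is used. The main results are (\ref{main})--(\ref{sharp}),
(\ref{universal}) and (\ref{quantum}), which, as far as I know, are new.
Three ideas are borrowed. The static inequality is of the type called
Gaussian domination in statistical mechanics [15]. The thermal argument
uses Jarzynski's identity [16]. The separation of low frequencies in the
fifth section follows the adiabatic theorem without a gap [17].

As in [4], the electron is nonrelativistic and only its quasistatic
magnetic coupling to the source is kept. Gaussian units with
$\hbar=c=k_B=1$ are used, the electronic charge is $q=-e$, and
$\alpha=e^2$. The second section returns to the ideal coil. The general
bound is proved in the third section and evaluated in the fourth. The
fifth section removes the assumption of prescribed electronic paths, and
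the last one lists the conclusions.

\sect{2. The Ideal Coil}

This section fixes the notation and shows why the conclusion of [4] does
not follow from the cancellation found there. Its physical content is
already present in [5--8].

Let $Q$ be the charge that has passed a cross section of the pipe, and let
$I=\dot Q$ be the current. Let $\mathbf a(\mathbf x)$ be the vector
potential of a unit current. The Lagrangian is
\begin{equation}
{\cal L}=\tfrac12 mv^2-V(\mathbf x)+\tfrac12 LI^2+If,
\qquad f=q\,\mathbf v\cdot\mathbf a(\mathbf x).
\end{equation}
Here $V$ guides the beams, and $L$ is the self-inductance $L_0$ plus a
positive contribution of the liquid's inertia. The quantity $f$ is the
flux that the electron sends through the winding. The momentum $P=LI+f$ is
conserved. Writing $J=P/L$ for the undisturbed current, one finds
\begin{equation}
I=J-f/L,\qquad \tfrac12LI^2+If=\tfrac12LJ^2-f^2/2L .
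\label{cancel}
\end{equation}
No term linear in $f$ remains, in agreement with [4]. However,
(\ref{cancel}) also shows that the final value of $Q$ is displaced by
$-\int f\,dt/L$, which depends on the electron's path. Thus the two
actions belong to different final configurations, and their difference is
not the observed phase.

Let the electron follow path 1 or path 2 during $0\le t\le\tau$, with
$f=0$ at both ends. (Infinite paths are understood as limits.) Let $U_1$
and $U_2$ be the corresponding evolution operators of the source, and let
$\rho$ be its initial state. The interference term is multiplied by [10]
\begin{equation}
\Gamma=\tr\,(U_1\rho\,U_2^\dagger).
\end{equation}
The argument of $\Gamma$ is the phase shift and its modulus is the
visibility. For the coil, the Hamiltonian is $(P-f)^2/2L$, which commutes
with itself at different times. Hence
\begin{equation}
\Gamma=\tr\,(\rho\,e^{iq\Lambda J})\,
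\exp\Big[-\frac{i}{2L}\int(f_1^2-f_2^2)\,dt\Big],
\qquad \Lambda=\oint\mathbf a\cdot d\mathbf x .
\label{coil}
\end{equation}
Now $\Lambda J$ is the enclosed flux, and the last factor does not depend
on the current. Therefore a coil with a definite current yields the full
AB shift.

This solution relies on the conservation of $J$. It is not available if
the source contains capacitors, resistors, Josephson junctions or
precessing spins.

\sect{3. A General Noninert Source}

Let the source have any number $N$ of current modes, with potentials
$\mathbf a_j$ and fluxes $f_j=q\mathbf v\cdot\mathbf a_j$. Its Hamiltonian
is
\begin{equation}
H(f)=H-f\cdot J+\tfrac12 f\cdot Df .
\label{H}
\end{equation}
Here $H$ and $J_1,\dots,J_N$ are self-adjoint operators which need not
commute, and $D\ge0$ is a numerical matrix. A network with inductance
matrix $L$ has
$H(f)=H_{\rm mat}+\frac12(P-f)\cdot L^{-1}(P-f)$, so that $J=L^{-1}P$ and
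$D=L^{-1}$. The operator $H_{\rm mat}$ is arbitrary, and it includes the
reservoirs that cause dissipation. For a magnet made of spins, the $J_j$
are magnetization currents and $D=0$. Regularity conventions are stated
in [18].

The source starts in the Gibbs state of $H$ at temperature $T$, or in a
ground state if $T=0$. Quantities conserved by every $H(f)$, like the
momentum of the ideal coil, may be held fixed. Put $\bar J=\tr\rho J$. An
inert magnet with the same mean field would give $\Gamma=e^{i\varphi}$,
where
\[
\varphi=\int(f_1-f_2)\cdot\bar J\,dt=q\oint\bar{\mathbf A}\cdot d\mathbf x,
\qquad \bar{\mathbf A}=\sum_j\bar J_j\mathbf a_j .
\]
In this formula and below, the subscripts 1 and 2 denote the paths.

Let $G(g)=-T\ln\tr e^{-H(g)/T}$ be the free energy in a static applied
flux $g$. At $T=0$ it is the lowest energy. Let $\chi\ge D$ be a positive
definite matrix, and write $|g|^2=g\cdot\chi g$. The source will be called
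{\em stable} if
\begin{equation}
G(g)\ \ge\ G(0)-g\cdot\bar J-\tfrac12\,g\cdot(\chi-D)g
\qquad\mbox{for } |g|\le r .
\label{stable}
\end{equation}
By Taylor's formula, this holds if the static susceptibility $-G''$ does
not exceed $\chi-D$ in that range. The source will be called {\em
diamagnetic} if one may take $\chi=D$. The ideal coil is diamagnetic. So
is every passive linear network, because its $G$ is a constant plus the
minimum of a convex quadratic function of $g$ and the internal variables.

Two numbers characterize a path:
\begin{equation}
s=\int_0^\tau|f|\,dt,\qquad w=\int_0^\tau|\dot f|\,dt .
\end{equation}
The first does not depend on the electron's speed, and the second is
proportional to it. The following statement is proved in this section.

{\em If the source is stable and $w<r$ on both paths, then}
\begin{equation}
|\Gamma-e^{i\varphi}|\le(\sqrt{\epsilon_1}+\sqrt{\epsilon_2}\,)^2,
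\label{main}
\end{equation}
{\em where for each path}
\begin{equation}
\epsilon=\tfrac34\,sw+\tfrac12\,Ts^2 .
\label{eps}
\end{equation}
{\em For a diamagnetic source at $T=0$, with $\chi=D$, one may take}
\begin{equation}
\epsilon=\tfrac14\,sw .
\label{sharp}
\end{equation}
The condition $w<r$ means that stability is needed only against fluxes
comparable to the total variation of the flux of one electron.

The proof first limits the energy that the source can absorb, and then
uses this limit to control its state. A linear change of the modes makes
$\chi$ the unit matrix, so that $0\le D\le1$. Put
\[
X=J-\bar J,\qquad \tilde H(g)=H-g\cdot X+\tfrac12|g|^2 .
\]
The operator $\tilde H(g)$ differs from $H(g)$ by a number. Condition
(\ref{stable}) says that its free energy is at least $G(0)$.

Let us begin with the energy. Consider one path, and let $\rho(t)$ be the
exact state of the source. Put $y=\tr\rho(t)X$ and
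$\Delta E=\tr\,[\rho(t)-\rho]H$. The evolution is unitary, so that
$\rho(t)$ has the same entropy $S$ as $\rho$. The variational principle
for the free energy gives
$\tr\rho(t)\tilde H(g)-TS\ge G(0)=\tr\rho H-TS$. Thus
\begin{equation}
\Delta E-g\cdot y+\tfrac12|g|^2\ge0\qquad\mbox{for } |g|\le r .
\label{positive}
\end{equation}
Let $W(t)=\tr\rho(t)\tilde H(f(t))-\tr\rho H$, which is the left hand side
at $g=f(t)$. Only the explicit time dependence contributes to its
derivative:
\[
\dot W=\dot f\cdot(f-y),\qquad W(0)=0 .
\]
Define $\lambda(t)=\delta+\int_0^t|\dot f|\,dt'$, where $0<\delta<r-w$.
Since $f(\tau)=0$, one has $|f|+\lambda\le w+\delta<r$. Hence
(\ref{positive}) may be applied to $g=f+\lambda n$, where $n$ is a unit
vector along $y-f$. The outcome is
\begin{equation}
|f-y|\le\frac W\lambda+\frac\lambda2 .
\label{lag}
\end{equation}
It follows that $\dot W\le\dot\lambda\,(W/\lambda+\lambda/2)$. This means
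that $W/\lambda-\lambda/2$ does not increase. It is negative at $t=0$, so
that $W\le\lambda^2/2$, and (\ref{lag}) gives $|f-y|\le\lambda$. Now
\[
\Delta E=W+f\cdot(y-f)+\tfrac12|f|^2\le\tfrac12(\lambda+|f|)^2 .
\]
Letting $\delta\to0$, one obtains at all times
\begin{equation}
W(t)\le\frac12\Big(\int_0^t|\dot f|\,dt'\Big)^2,
\qquad \Delta E(t)\le\tfrac12w^2 .
\label{energy}
\end{equation}

In the absence of a gap, a small energy does not by itself imply a small
change of the state. Nor does it determine the phase. For this reason, let
us represent the state by a vector $\Omega$. At $T=0$ it is the ground
state, and we put $K=H-E_0$. At $T>0$ the vectors are operators $A$ with
the scalar product $\langle A,B\rangle=\tr A^\dagger B$. In this case
$\Omega=\rho^{1/2}$, $KA=HA-AH$, and $X$ acts by multiplication from the
left. In both cases $K$ is self-adjoint, $K\Omega=0$ and
$\langle\Omega,X\Omega\rangle=0$. Define $\psi$ and $F$ by
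\begin{equation}
i\dot\psi=(K-f\cdot X)\psi,\qquad\psi(0)=\Omega,\qquad
F=\langle\Omega,\psi\rangle .
\label{psi}
\end{equation}
Restoring the numerical terms of (\ref{H}), one has exactly
\begin{equation}
\Gamma=e^{i\varphi}\langle\psi_2'(\tau),\psi_1'(\tau)\rangle,\qquad
\psi'(t)=\exp\Big[-\frac i2\int_0^t f\cdot Df\,dt'\Big]\psi(t).
\label{overlap}
\end{equation}

Two functions of an energy $E$ are needed:
\[
\theta(E)=\frac E2\coth\frac E{2T},\qquad k(E)=E+T(e^{-E/T}-1).
\]
At $T=0$ only $E\ge0$ occurs, and we take $\theta=E/2$ and $k=E$. These
functions satisfy
\begin{equation}
\theta(E)\le T+\tfrac12k(E).
\label{scalar}
\end{equation}
Indeed, for $T>0$ the difference of the two sides is
$T(\sinh x-x)/(e^x-1)$ with $x=E/T$, which is nonnegative for either sign
of $x$.

Stability implies that for every $g$ and every vector $\eta$
\begin{equation}
|\langle g\cdot X\Omega,\eta\rangle|^2\le
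|g|^2\,\langle\eta,\theta(K)\eta\rangle .
\label{fdt}
\end{equation}
To see this at $T>0$, let $E_n$ and $p_n$ be the levels of $H$ and their
populations. The second order terms of (\ref{stable}) give
\[
|g|^2\ge\sum_{m,n}|(g\cdot X)_{mn}|^2\,\frac{p_n-p_m}{E_m-E_n}
=\sum_{m,n}|(g\cdot X)_{mn}|^2\,\frac{p_n+p_m}{2\theta(E_m-E_n)},
\]
where the quotients equal $p_n/T$ if $E_m=E_n$. The last sum is
$\|\theta(K)^{-1/2}g\cdot X\Omega\|^2$, and the Schwarz inequality yields
(\ref{fdt}). At $T=0$, take the expectation of
$\tilde H(\varepsilon g)-E_0\ge0$ in $\Omega+\varepsilon\eta$. The leading
terms, of order $\varepsilon^2$, give
\[
\langle\eta,K\eta\rangle-2\,{\rm Re}\langle g\cdot X\Omega,\eta\rangle
+\tfrac12|g|^2\ge0 .
\]
Optimizing over complex multiples of $\eta$, one again finds (\ref{fdt}).

The connection with the absorbed energy is the identity
\begin{equation}
\langle\psi-\Omega,\,k(K)(\psi-\Omega)\rangle
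=\langle\psi,k(K)\psi\rangle=\Delta E .
\label{jarz}
\end{equation}
The first equality follows from $k(K)\Omega=0$. The second is immediate at
$T=0$. At $T>0$, the solution of (\ref{psi}) has the form
$\psi=U\rho^{1/2}$ with a unitary $U$, and $\rho(t)=U\rho U^\dagger$.
Hence $\langle\psi,K\psi\rangle=\Delta E$. Furthermore,
$e^{-K/2T}\psi=\rho^{1/2}U$ is a unit vector. Thus
$\langle\psi,e^{-K/T}\psi\rangle=1$, which is Jarzynski's identity, and
the remaining terms of $k(K)$ cancel.

These results can now be combined. Equation (\ref{psi}) gives
$\dot F=i\langle f\cdot X\Omega,\psi-\Omega\rangle$. Put
$Z(t)=\int_0^t|\dot F|\,dt'$, so that
$\|\psi-\Omega\|^2\le2|1-F|\le2Z$. Using (\ref{fdt}), (\ref{scalar}),
(\ref{jarz}) and (\ref{energy}) in turn, one finds
\[
\dot Z\le|f|\,\big(T\|\psi-\Omega\|^2+\tfrac12\Delta E\big)^{1/2}
\le|f|\,\big(2TZ+\tfrac14w^2\big)^{1/2}.
\]
For $T>0$ the last square root grows at a rate of at most $T|f|$, and its
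final value is at most $w/2+Ts$. For $T=0$ one integrates directly. In
both cases
\begin{equation}
|1-F(\tau)|\le Z(\tau)\le\tfrac12sw+\tfrac12Ts^2 .
\end{equation}
Since $f$ vanishes at both ends, $|f|\le w/2$. The numerical phase in
$\psi'$ is therefore at most $sw/4$. Thus
$F'=\langle\Omega,\psi'(\tau)\rangle$ satisfies $|1-F'|\le\epsilon$, with
$\epsilon$ given by (\ref{eps}). Finally,
\[
\langle\psi_2',\psi_1'\rangle-1=(F_1'-1)+(F_2'-1)^*
+\langle\psi_2'-\Omega,\psi_1'-\Omega\rangle ,
\]
and $\|\psi'-\Omega\|^2\le2\epsilon$. The modulus of the right hand side
is at most $\epsilon_1+\epsilon_2+2\sqrt{\epsilon_1\epsilon_2}$. This
proves (\ref{main}).

It remains to obtain (\ref{sharp}). If $T=0$ and $D=\chi$, then $\psi'$
evolves under the nonnegative operator $\tilde H(f)-E_0$. Its expectation
is $|f|^2/2$ in $\Omega$ and $W$ in $\psi'$. The Schwarz inequality for
this operator and (\ref{energy}) give
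\[
|1-F'|\le\int_0^\tau\big(\tfrac12|f|^2\,W\big)^{1/2}dt
\le\frac12\int_0^\tau|f(t)|\int_0^t|\dot f|\,dt'\,dt .
\]
Now start from $\Omega$ at time $\tau$ and evolve backwards. The return
amplitude is the complex conjugate of $F'$, and the same argument bounds
it with $\int_t^\tau$ in place of $\int_0^t$. The mean of the two bounds
is $sw/4$. This completes the proof.

\sect{4. The Size of the Correction}

Three examples show how far the result could be improved.

The constant $1/4$ of (\ref{sharp}) cannot be lowered. Take the ideal coil
with a definite current, and let $f_2=0$. Let $|f_1|$ rise rapidly to a
value $f_0$, stay there for a time $\tau$ and drop rapidly. Then
$s\to f_0\tau$ and $w=2f_0$, whereas (\ref{coil}) gives
$|\Gamma-e^{i\varphi}|\to2|\sin(f_0^2\tau/4)|$. The ratio of this
quantity to $sw/4$ tends to 1 for small $f_0^2\tau$. In this sense, the
coil of [4] is the worst of all diamagnetic sources.

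The constant $1/2$ of the thermal term cannot be lowered either. An $LC$
circuit of frequency $\omega_0$ is a driven oscillator, for which
\[
|F|=\exp\Big[-\tfrac12\theta(\omega_0)\,
\Big|\int fe^{i\omega_0t}dt\Big|^2\Big].
\]
For $f\ge0$ and $\omega_0\to0$, this tends to $\exp(-Ts^2/2)$. A long and
weak pulse, with $w\ll Ts$ and $Ts^2\ll1$, saturates (\ref{eps}).

A limit on the susceptibility cannot be dispensed with. Take a two-level
source in its ground state, with $H=-\Delta\sigma_x$, $D=0$ and
$q\Lambda J=\pi(1+\sigma_z)$. Here $\varphi=\pi$. For $\Delta\to0$ at
fixed $\tau$, however, $\Gamma\to\langle e^{i\pi(1+\sigma_z)}\rangle=1$
and the shift disappears. The susceptibility diverges like $1/\Delta$.

Let us now express the bound by geometrical quantities. Let the modes be
divergence-free current distributions, with geometrical inductance matrix
$L_0$, and write
\begin{equation}
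\chi=\mu L_0^{-1}.
\end{equation}
The pure number $\mu$ measures the static response of the source. A
diamagnetic network allows $\mu=1$, because $L\ge L_0$. Assume that the
source lies in a ball of radius $b$ centered at the origin. The two paths
are parallel to the $z$-axis and are traversed with speed $v$. They stay
at a distance of at least $d$ from the currents, where $d\le b$.

For amplitudes $I_j$ with $I\cdot L_0I=1$, let $u$ be the $z$-component of
$\sum I_j\mathbf a_j$. Then $f\cdot I=qvu$ and
$\dot f\cdot I=qv^2\partial_zu$. The norms $|f|$ and $|\dot f|$ are
$\sqrt\mu$ times the maxima of these expressions over $I$. The three
Cartesian components of the potential make nonnegative contributions to
$I\cdot L_0I$, so that $\int|\nabla u|^2d^3x\le4\pi$.

On any sphere of radius $\varrho$, expand $u=\sum u_l$ in spherical
harmonics. The harmonic extensions to the interior and to the exterior
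minimize $\int|\nabla u|^2$. With a bar denoting the mean over the sphere,
this fact and the addition theorem give
\begin{equation}
1\ge\varrho\sum_l(2l+1)\overline{u_l^2}\ge\varrho\sum_l\max u_l^2 .
\label{sphere}
\end{equation}
First take a sphere that is centered at the electron and encloses no
current. The terms $l=0$ and $l=1$ show that, at the electron,
\begin{equation}
|u|\le\varrho^{-1/2},\qquad|\nabla u|\le\varrho^{-3/2}.
\label{near}
\end{equation}
Here one may use $\varrho=\max(d,|z|-b)$. Next take the sphere of radius
$b$ around the source. Outside it,
$u=\sum_{l\ge1}(b/|\mathbf x|)^{l+1}u_l$, where the term $l=0$ is absent
because a localized divergence-free current has zero integral. Hence
(\ref{sphere}) and the Schwarz inequality give
\[
|u|\le\frac{b^{3/2}}{|z|\sqrt{z^2-b^2}}\qquad\mbox{for }|z|>b .
\]
Integration along a path yields
\begin{align*}
s&\le e\sqrt\mu\,\big(2b\,d^{-1/2}+\pi b^{1/2}\big)
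 \le(2+\pi)\,e\sqrt\mu\;b\,d^{-1/2},\\
w&\le ev\sqrt\mu\,\big(2(b+d)\,d^{-3/2}+4d^{-1/2}\big)
 \le8\,ev\sqrt\mu\;b\,d^{-3/2}.
\end{align*}
Substituting in (\ref{main}) and (\ref{eps}), one obtains
\begin{equation}
|\Gamma-e^{i\varphi}|\le\mu\,\alpha\,(b/d)^2\,(124\,v+53\,Td).
\label{universal}
\end{equation}
This inequality holds for every shape of the source and every number of
modes. The material enters only through $\mu$, and the size of the
enclosed flux does not enter at all.

The constants are much smaller if the shape is known. Consider a toroidal
coil of $n$ turns and one current mode, with major radius $b$ and minor
radius $R\ll b$. To leading order in $R/b$, one has $\Lambda=2\pi nR^2/b$
and $L_0=n\Lambda$. On the axis,
$a_z=\frac12\Lambda b^2(b^2+z^2)^{-3/2}$. The axial path therefore has
$s^2=2\pi\mu\alpha R^2/b$ and $w=sv/b$. If the other path is far away,
then
\begin{equation}
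|\Gamma-e^{i\varphi}|\le\pi\mu\,\alpha\,(R/b)^2\,\big(\tfrac32v+Tb\big).
\end{equation}
For $b=3$ microns, $R=0.3$ micron, $v=0.1$ and $T=4$\,K, the right hand
side is less than $4\times10^{-5}\mu$. Hence a shift of $\pi$ cannot be
removed unless $\mu$ exceeds $2.5\times10^4$, whatever equilibrium circuit
is connected to the winding.

\sect{5. A Quantum Mechanical Electron}

So far the electron has followed prescribed paths, as it does in [4]. The
following calculation includes its diffraction and its recoil. It is
carried out for one current mode, coupled to arbitrary internal variables,
with the normalization $\chi=1$.

The Legendre transform of $\frac12mv^2-V-H(f)$ with respect to $\mathbf v$
gives the Hamiltonian of the entire system,
\begin{equation}
{\cal H}=H+\tfrac12(\mathbf p-q\mathbf aJ)\cdot
M^{-1}(\mathbf p-q\mathbf aJ)+V,
\qquad M=m-e^2D\,\mathbf a\mathbf a^{\sf T}.
\label{full}
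\end{equation}
The mass tensor $M$, which is assumed positive, does not depend on the
state of the source. For $D\le1/L_0$, (\ref{near}) shows that it differs
from $m$ by at most $e^2/d$ at a distance $d$ from the currents. This is a
few parts in $10^9$ at one micron.

Put $\boldsymbol\pi=\mathbf p-q\bar{\mathbf A}$, and let $\phi(t)$ be a
normalized solution of the Schroedinger equation with
$h=\frac12\boldsymbol\pi\cdot M^{-1}\boldsymbol\pi+V$. This wave function
describes an electron of mass $M$ near an inert magnet. Expansion of
(\ref{full}) gives exactly
\[
{\cal H}=h+H-\hat fX+\tfrac12CX^2,
\]
where
\[
\hat f=\tfrac q2\,(\mathbf a\cdot M^{-1}\boldsymbol\pi
+\boldsymbol\pi\cdot M^{-1}\mathbf a),\qquad
C=e^2\,\mathbf a\cdot M^{-1}\mathbf a .
\]
The quantities that replace $s$ and $w$ depend only on the inert solution:
\[
s=\int_0^\tau\|\hat f\phi\|\,dt,\qquad
w=\|\hat f\phi(0)\|+\|\hat f\phi(\tau)\|
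+\int_0^\tau\|[h,\hat f]\phi\|\,dt .
\]

One further property of the source is needed. Let $\sigma$ satisfy
$\|X^2\eta\|\le\sigma^2\|\eta\|$ for $\eta=\Omega$ and for all vectors
obtained by applying a bounded function of $K$ to $X\Omega$. Then
$\|X\eta\|\le\sigma\|\eta\|$ for the same vectors. For a bounded current
one may take $\sigma=\|X\|$. For a linear source, Wick's theorem allows
$\sigma^2=\sqrt{15}\,\tr\rho X^2$.

Let $\Psi(t)$ be the exact state that evolves from $\phi(0)\otimes\Omega$.
As before, $H$ is replaced by $K$, which changes no probability of the
electron. {\em For a stable source,}
\begin{equation}
\|\Psi(\tau)-\phi(\tau)\otimes\Omega\|\le\sqrt{2sw+4Ts^2}+{\cal R},
\label{quantum}
\end{equation}
{\em where, with $\kappa=(s/w)\sqrt{T+w/2s}$,}
\[
{\cal R}=\int_0^\tau\Big[\tfrac12\sigma^2\|C\phi\|
+\kappa\sigma\|\hat f^2\phi\|
+\tfrac12\kappa\sigma^2\|C\hat f\phi\|\Big]dt .
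\]

To prove this, put $\omega=w/s$ and write $X\Omega=\zeta+K\xi$. Here
$\zeta$ lies in the spectral subspace $|K|\le\omega$ and $\xi$ lies in the
subspace $|K|>\omega$. Apply (\ref{fdt}) to $\eta=\zeta$ and to
$\eta=K^{-1}\xi$. Since $\theta(E)\le T+|E|/2$, one finds
\[
\|\zeta\|\le\sqrt{T+\omega/2},\qquad
\|\xi\|\le\omega^{-1}\sqrt{T+\omega/2}=\kappa .
\]
Consider the vector $\tilde\Psi=\phi\otimes\Omega+\hat f\phi\otimes\xi$.
Direct substitution gives
\begin{align*}
({\cal H}-i\partial_t)\tilde\Psi={}&-\hat f\phi\otimes\zeta
+[h,\hat f]\phi\otimes\xi\\
&+\tfrac12C\phi\otimes X^2\Omega-\hat f^2\phi\otimes X\xi
+\tfrac12C\hat f\phi\otimes X^2\xi .
\end{align*}
By unitarity, $\|\Psi-\tilde\Psi\|$ grows by no more than the time
integral of the norm of this expression. The second line contributes at
most $\cal R$. The first line, together with the term
$\hat f\phi\otimes\xi$ at $t=0$ and at $t=\tau$, contributes at most
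\[
s\|\zeta\|+w\|\xi\|\le2s\sqrt{T+w/2s}=\sqrt{2sw+4Ts^2}.
\]
This proves (\ref{quantum}).

The distance between two unit vectors bounds the difference of their
probabilities for any event. Hence (\ref{quantum}) limits the change of
the probability of finding the electron in any region of the screen. It
has the form of a square root because it controls the whole state and not
only an overlap.

A dimensional estimate, which is not part of the proof, indicates the size
of these terms. Suppose that $T=0$, that the source and the packet have a
common size $\ell$, and that $\sigma^2\sim1/\ell$. Then the first term of
(\ref{quantum}) is of order $\sqrt{\mu\alpha v}$, and $\cal R$ is of order
$\mu\alpha\,[\sqrt v+1/(mv\ell)]$.

\sect{6. Concluding Remarks}

The question raised in [4] is whether the interference pattern depends on
the device that produces a given magnetic field. The analysis above shows
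that it does, and that the dependence is limited by a quantity which can
be measured in a static experiment. Neither the spectrum of the source nor
its relaxation times need be known.

The results concern the magnetic coupling (\ref{H}) and a source that is
initially in equilibrium. Electrostatic image forces, radiation and
sources driven far from equilibrium are not covered. They may produce
additional phases and a further loss of visibility [12].

Within this scope, the following conclusions are obtained:
\begin{itemize}
\item[1.] An inert source is not necessary. The ideal coil yields the full
AB shift, and every stable source yields it within the error (\ref{main}).
\item[2.] For a fixed geometry and a fixed $\mu$, the error is at most a
term proportional to $\alpha v$ plus a term proportional to $\alpha T$.
It vanishes for a slow electron and a cold source, uniformly over all such
sources.
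\item[3.] The mean flux and the topology alone do not determine the shift.
However, at low speed and temperature, a departure of order unity requires
a large static susceptibility.
\end{itemize}

\bigskip
\noindent References:

\begin{itemize}
\item[{[1]}] Y. Aharonov and D. Bohm, Phys. Rev. {\bf 115}, 485 (1959).
\item[{[2]}] A. Tonomura et al., Phys. Rev. Lett. {\bf 56}, 792 (1986).
\item[{[3]}] M. Ballesteros and R. Weder, J. Math. Phys. {\bf 50}, 122108
(2009); arXiv:0903.2609.
\item[{[4]}] E. Comay, {\em The Crucial Role of Inert Source in the
Magnetic Aharonov-Bohm Effect}, arXiv preprint (October 2009).
\item[{[5]}] Y. Aharonov and D. Bohm, Phys. Rev. {\bf 123}, 1511 (1961).
\item[{[6]}] M. Peshkin, I. Talmi and L. J. Tassie, Ann. Phys. (N.Y.)
{\bf 12}, 426 (1961).
\item[{[7]}] L. Vaidman, Phys. Rev. {\bf A86}, 040101 (2012).
\item[{[8]}] P. Pearle and A. Rizzi, Phys. Rev. {\bf A95}, 052123 and
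052124 (2017); arXiv:1507.00068 and arXiv:1605.04324.
\item[{[9]}] M. Lee and M. Y. Choi, arXiv:quant-ph/0310032;
P. L. Saldanha, arXiv:1910.10650 and arXiv:2405.08536.
\item[{[10]}] R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) {\bf 24},
118 (1963); A. Stern, Y. Aharonov and Y. Imry, Phys. Rev. {\bf A41}, 3436
(1990).
\item[{[11]}] F. Marquardt and C. Bruder, Phys. Rev. {\bf B65}, 125315
(2002); arXiv:cond-mat/0108098.
\item[{[12]}] C. I. Velasco, V. Di Giulio and F. J. Garc\'{\i}a de Abajo,
arXiv:2602.14693; C. I. Velasco and F. J. Garc\'{\i}a de Abajo,
arXiv:2609.35498.
\item[{[13]}] Y. Yang et al., Nature Physics {\bf 14}, 894 (2018).
\item[{[14]}] A. Powell, arXiv:2611.09311, section 9.
\item[{[15]}] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys.
{\bf 18}, 335 (1978).
\item[{[16]}] C. Jarzynski, Phys. Rev. Lett. {\bf 78}, 2690 (1997). For
the quantum version, see H. Tasaki, arXiv:cond-mat/0009244.
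\item[{[17]}] J. E. Avron and A. Elgart, Commun. Math. Phys. {\bf 203},
445 (1999).
\item[{[18]}] The flux $f(t)$ is continuous and piecewise smooth,
partition functions are finite, and the vectors that occur are assumed to
lie in the domains of the operators applied to them. The conditions on the
source are automatic if it has finitely many levels. No constant in the
third section depends on the number of levels or modes, so that those
bounds persist in any limit of such sources in which (\ref{stable}) holds
uniformly. In the fifth section, $V$, $\mathbf a$ and the initial packet
are taken smooth enough for $\phi$ and $\hat f\phi$ to lie in the domain
of $h$, and $s,w>0$.
\end{itemize}

\end{document}
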